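\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}
\renewcommand{\phi}{\varphi}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gh}{\operatorname{gh}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HA}{\mathcal{H}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\hush}{\natural}
\newcommand{\wt}{\widetilde}
\newcommand{\btau}{\overline{\tau}}

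\title{Hochschild-Witt complex and the Cartier isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction.}

This paper continues the study of the Hochschild-Witt complex begun by Kaledin in \cite{witt}, \cite{hw}. For an associative algebra $A$ over a perfect field of characteristic $p$, he defines groups $W_rHH_*(A)$, $r\geq 1$, the first of which is Hochschild homology. His main comparison theorem \cite[Theorem 6.14]{hw} identifies them with the terms $W_r\Omega^*_A$ of the de Rham-Witt complex when $A$ is commutative, finitely generated and smooth. This is the algebraic counterpart of Hesselholt's computation of $TR$ in \cite{hecurves}. Our goal is to find out exactly when such a comparison holds.

Two extensions are known. Mao \cite{mao} defined $p$-typical Hochschild-Witt homology over any commutative base ring by means of equivariant homotopy theory, and proved that for smooth algebras it gives the complex of Langer and Zink \cite{LZ}. Over $\Fp$, he also identified his theory with Kaledin's and, in the limit, with $TR$. In another direction, Kelly and Morrow \cite{KM} extended Hesselholt's theorem to Cartier smooth $\Fp$-algebras, that is, those whose cotangent complex is flat and whose inverse Cartier map is bijective. Their argument by left Kan extension applies equally well to Kaledin's theorem. Assuming that the cotangent complex is flat modulo $p$, Bouis \cite{bouis} characterized relative Cartier smoothness in terms of prismatic cohomology. The Cartier map also gives a criterion for the classical and the saturated de Rham-Witt complexes to agree, \cite[Theorem 9.4.1]{BLM}.

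\medskip

We work over an arbitrary commutative ring $k$ and with big Witt vectors. For any flat commutative $k$-algebra $A$ and any finite truncation set $S$, we construct a map
$$
\gamma_S:\W_S\Omega^*_{A/k}\to \W_SHH_*(A/k),
$$
and we prove that {\em it is an isomorphism as soon as the Hochschild-Kostant-Rosenberg map and the inverse Cartier maps are isomorphisms after every base change}. If $k$ is Noetherian, these conditions are also {\em necessary} for all the $\gamma_S$ to be isomorphisms after every base change (Theorems~\ref{main.thm} and~\ref{crit.thm}). Nothing is assumed about finite generation or about the cotangent complex. In particular, for any commutative algebra $A$ over a field of characteristic $p$, the following are equivalent:
\begin{itemize}
\item $W_r\Omega^*_A\to W_rHH_*(A)$ is bijective for all $r$;
\item it is bijective for $r=1$ and $r=2$;
\item it is bijective for $r=1$, and the inverse Cartier map is bijective.
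\end{itemize}
This class of algebras is strictly larger than that of \cite{KM}, and the case $r=1$ alone does not imply the others.

The proof works degree by degree, so it applies to singular algebras too. For a local complete intersection whose singular locus has codimension at least $c$ in every fiber, $\gamma_S$ is bijective in degrees $<c$ and surjective in degree $c$ (Corollary~\ref{lci.corr}). Kaledin's theorem is the $p$-typical case, over a perfect field, with $c=\infty$.

Finally, the central part of the proof does not use commutativity. Suppose that an associative algebra $A$ over a perfect field $k$ has a flat lifting $\A$ to $W(k)$ with torsion-free Hochschild homology. We show that the natural correspondence between $W_rHH_*(A)$ and the homology of $HH_*(\A)/p^r$ with respect to the Connes-Tsygan differential is an isomorphism for all $r$ if it is one for $r=1$ (Theorem~\ref{nc.thm}). This is a non-commutative form of the description of the de Rham-Witt complex due to Katz and Illusie-Raynaud \cite{IR}.

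\medskip

Our method is homological, like that of \cite{hw}, and it uses none of the comparison theorems above. The main tool is the exact sequence of Proposition~\ref{key.prop}. One of its maps occurs in the proof of \cite[Theorem 6.14]{hw}; we identify the fiber of that map, with the resolution of the truncated Raynaud ring in \cite{IR} as a model. This lets us compare generators and relations on the two sides of $\gamma_S$ directly, without Illusie's structure theory.

The paper is organized as follows. Section~\ref{prem.sec} contains the linear algebra. In Section~\ref{cons.sec}, we construct Hochschild-Witt homology over any base. Big Witt vectors with coefficients in a module are due to Dotto, Krause, Nikolaus and Patchkoria \cite{DKNP}; we give a direct construction in the flat case, using the description of Witt vectors by finite $\Z$-sets of Dress and Siebeneicher \cite{DS}. Section~\ref{car.sec} deals with the Cartier isomorphism for associative algebras. The commutative and the non-commutative comparison theorems are in Sections~\ref{comm.sec} and~\ref{nc.sec}.

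Some things are not done here. We do not know whether our conditions are necessary over a non-Noetherian base, and the degreewise converse, Theorem~\ref{conv.thm}, loses three degrees. We check that our complex is Kaledin's over a perfect field, but we do not compare it with Mao's spectra over a general base. We have nothing to add on the periodic cyclic homology of a lifting, for which see \cite{PV}, \cite{mao2}.

\section{Preliminaries.}\label{prem.sec}

\subsection{Generalities.}

Our notation is that of \cite{hw}, quoted in the numbering of the arXiv version. A {\em cyclic object} is a functor $E$ from Connes' category $\Lambda$ to abelian groups. Its Hochschild and cyclic homology are related by the exact sequence
$$
HC_{i-1}(E)\xrightarrow{\partial}HH_i(E)\xrightarrow{I}HC_i(E)\to HC_{i-2}(E)\xrightarrow{\partial}HH_{i-1}(E),
$$
and $B=\partial I$ is the Connes-Tsygan differential. For $n\geq 1$, we have the functors $i_n,\pi_n:\Lambda_n\to\Lambda$, and we put
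$$
P_nE=\pi_{n!}i_n^*E,\qquad P^nE=\pi_{n*}i_n^*E.
$$
The values of these cyclic objects at $[s]$ are the coinvariants and the invariants of $\Z/n\Z$ in $E([ns])$. We have $P^lP^n=P^{ln}$, the trace map $\tr:P_nE\to P^nE$, and the tautological map $e:P^nE\to P_nE$.

Edgewise subdivision identifies $HH_*(i_n^*E)$ with $HH_*(E)$, compatibly with $B$ and with products, and likewise for $HC_*$ \cite[Lemma 1.9]{hw}. Hence projection onto coinvariants and inclusion of invariants induce maps
$$
\nu_n:HH_*(E)\to HH_*(P_nE),\qquad \phi_n:HH_*(P^nE)\to HH_*(E).
$$
Put $\tau_n=\tr\circ\,\nu_n$. Then $\phi_{ln}=\phi_n\phi_l$, $\tau_{ln}=\tau_l\tau_n$, and
\begin{equation}\label{id.1}
\nu_n\phi_n=e,\qquad \tau_n\phi_n=n,\qquad \phi_n\tau_n=n,\qquad \phi_nB\tau_n=B.
\end{equation}
The first two identities are clear, and the last two follow from \cite[Corollary 1.10 and Lemma 2.4]{hw}. They imply
\begin{equation}\label{id.2}
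B\phi_n=n\phi_nB,\qquad \tau_nB=nB\tau_n.
\end{equation}

\subsection{An exact sequence.}

\begin{prop}\label{key.prop}
For any cyclic object $E$ and any $n\geq1$, there is a long exact sequence
$$
\begin{aligned}
\dots\to HH_{i-1}(P^nE)&\xrightarrow{\psi_n}HH_i(E)\oplus HH_{i-1}(E)\xrightarrow{\chi_n}HH_i(P_nE)\\
&\longrightarrow HH_{i-2}(P^nE)\xrightarrow{\psi_n}\dots
\end{aligned}
$$
with $\psi_n(z)=(\phi_nBz,\phi_nz)$ and $\chi_n(a,b)=\nu_na-B\nu_nb$.
\end{prop}

\begin{proof}
We use the two-term complexes of cyclic objects $\K(E)$ and $\K^n(E)$ of \cite[Definitions 1.7 and 2.1]{hw}. The cyclic homology of either is $HH_*(E)$. The homology objects of $\K(E)$ in degrees $0$, $1$ are $E$, $E$, and those of $\K^n(E)$ are $P_nE$, $P^nE$. The differential $B$ is induced by the composition $\K(E)[1]\to E[1]\to\K(E)$. The maps $\phi_n$, $\nu_n$ are induced by maps of complexes
$$
\K(P^nE)\xrightarrow{\phi_n}\K^n(E)\xrightarrow{\nu_n}\K(P_nE).
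$$
By \cite[Lemma 2.3]{hw}, on the homology objects of degrees $0$, $1$, the first map induces $e$ and the identity, and the second induces the identity and $e$. Now consider the maps
\begin{equation}\label{tri}
\K(P^nE)[1]\xrightarrow{(\phi_nB,\,\phi_n)}\K^n(E)\oplus\K^n(E)[1]\xrightarrow{(\nu_n,\,-B\nu_n)}\K(P_nE).
\end{equation}
Their composition is zero, since both $\nu_n\phi_nB$ and $B\nu_n\phi_n$ are equal to
$$
\K(P^nE)[1]\to P^nE[1]\xrightarrow{e}P_nE[1]\to\K(P_nE).
$$
On the homology objects of degrees $2$, $1$, $0$, the sequence \eqref{tri} becomes
$$
P^nE=P^nE\to0,\qquad
P^nE\xrightarrow{(1,e)}P^nE\oplus P_nE\xrightarrow{(e,-1)}P_nE,\qquad
0\to P_nE=P_nE.
$$
These are short exact sequences. Thus \eqref{tri} extends to a distinguished triangle, and we apply $HC_*$.
\end{proof}

Say that a $\Z/n\Z$-module is {\em induced} if it is a filtered colimit of modules of the form $N[\Z/n\Z]$, with $N$ an abelian group.

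\begin{lemma}\label{ind.le}
Assume that all the $\Z/n\Z$-modules $E([ns])$ are induced, and that $I:HH_*(E)\to HC_*(E)$ is surjective in degrees $i$ and $i-1$. Then
$$
HH_i(P^nE)=\tau_nHH_i(E)+B\tau_nHH_{i-1}(E).
$$
\end{lemma}

\begin{proof}
The map $\tr$ is an isomorphism, so we may replace $P^n$, $\tau_n$ by $P_n$, $\nu_n$. The higher derived functors of $\pi_{n!}$ vanish on $i_n^*E$. Therefore $HC_*(P_nE)\cong HC_*(E)$, and $I\nu_n$ corresponds to $I$. Thus $I\nu_n$ is surjective in degrees $i$ and $i-1$. It follows that $HH_i(P_nE)$ is the sum of $\Im\nu_n$ and $\Ker I=\Im\partial=\Im(\partial I\nu_n)$.
\end{proof}

\subsection{Algebras.}

From now on, $k$ is a commutative ring, tensor products are over $k$, and $A$ is a flat associative unital $k$-algebra, with the cyclic object $A^\hush([s])=A^{\otimes s}$. For a $k$-module $M$, put $A^\hush_M=A^\hush\otimes M$ and
$$
H_*(M)=HH_*(A^\hush_M),\qquad Q^n_*(M)=HH_*(P^nA^\hush_M).
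$$
By Lazard's theorem, $A$ is a filtered colimit of free $k$-modules, so $A^{\otimes ns}$ is a filtered colimit of permutation modules. In particular, $P^nA^\hush_M$ is an exact functor of $M$ that commutes with filtered colimits.

If $pM=0$ for a prime $p$, denote by $M^{(1)}$ the group $M$ with $\lambda\in k$ acting by $\lambda^p$, and let $\Phi$ be the image of $\tr:P_pA^\hush_M\to P^pA^\hush_M$. For a perfect field, the next result is in \cite[Subsection 3.2]{hw}.

\begin{lemma}\label{phi.le}
If $pM=0$, there are exact sequences of cyclic objects
$$
0\to A^\hush_{M^{(1)}}\xrightarrow{\iota}P_pA^\hush_M\to\Phi\to0,\qquad
0\to\Phi\to P^pA^\hush_M\xrightarrow{\rho}A^\hush_{M^{(1)}}\to0,
$$
with $\iota(x\otimes y)=x^{\otimes p}\otimes y$, $\rho(x^{\otimes p}\otimes y)=x\otimes y$, and $\iota\rho=e$. If $q$ is a power of $p$, the $\Z/q\Z$-modules $\Phi([qs])$ are induced, and applying $P^q$ gives an exact sequence
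\begin{equation}\label{rho.q}
0\to P^q\Phi\to P^{pq}A^\hush_M\xrightarrow{\rho}P^qA^\hush_{M^{(1)}}\to0.
\end{equation}
\end{lemma}

\begin{proof}
The tensor $(x+x')^{\otimes p}-x^{\otimes p}-x'^{\otimes p}$ is a trace, and $e\circ\tr=p=0$. Therefore $x\otimes y\mapsto x^{\otimes p}\otimes y$ defines additive maps from $A^\hush_{M^{(1)}}$ to the cokernel and to the kernel of $\tr$, and $e$ takes the first to the second. They commute with the cyclic structure maps, as one sees on decomposable tensors. The remaining claims concern one object of $\Lambda$ at a time and use only the module $A$, so we may assume that it has a basis $Y$. Then the kernel and the cokernel of $\tr$ at $[s]$ are sums of copies of $M$ indexed by the fixed points $Y^s\subset Y^{ps}$, so both maps are bijective. A point of $Y^{pqs}$ that is not fixed by $\Z/p\Z$ has trivial stabilizer in $\Z/pq\Z$. Hence $\Phi([qs])$ is induced, and in particular it has no $H^1$.
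\end{proof}

\section{Constructions.}\label{cons.sec}

\subsection{Cyclic words.}

By a {\em truncation set} we mean a finite set $S$ of positive integers closed under taking divisors, and we put $S/n=\{l\mid ln\in S\}$. The ring of big Witt vectors $\W_S(k)$ is additively generated by the elements $V_l[\lambda]$, $l\in S$, $\lambda\in k$. The ghost component $\gh_n$ of $V_l[\lambda]$ is $l\lambda^{n/l}$ if $l\mid n$, and $0$ otherwise.

A {\em cyclic word} in a set $X$ is a non-empty word taken up to rotation. It is {\em primitive} if it is not a power of a shorter word. Let $\F_S(X)$ be the free abelian group on the cyclic words $w$ with length $|w|\in S$. A finite set $Z$ with a permutation $\sigma$ and a map $f:Z\to X$ defines an element $[Z,\sigma,f]\in\F_S(X)$, the sum of the words read along the cycles of $\sigma$ with lengths in $S$. For $n\in S$, define an additive map $\gh_n$ by
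$$
\gh_n[Z,\sigma,f]=\sum_{\sigma^nz=z}\bigl(f(z),f(\sigma z),\dots,f(\sigma^{n-1}z)\bigr)\in\Z[X^n].
$$
These maps are jointly injective, as one sees by looking at the shortest words in a linear combination.

For $T\subset S$, let $R:\F_S(X)\to\F_T(X)$ be the projection. Let $V_n:\F_{S/n}(X^n)\to\F_S(X)$ read a word in $X^n$ as a word in $X$. Let $F_n:\F_S(X)\to\F_{S/n}(X^n)$ send $[Z,\sigma,f]$ to $[Z,\sigma^n,(f,f\sigma,\dots,f\sigma^{n-1})]$. If $X$ is a commutative monoid, the Cartesian product of the sets $Z$ makes $\F_S(X)$ a commutative ring. Then $\gh_n$ is multiplicative, $\gh_nR=\gh_n$, and
\begin{equation}\label{ghost}
\gh_lF_n=\gh_{ln},\qquad \gh_{ln}V_n=\sum_{g\in\Z/n\Z}g\circ\gh_l,\qquad \gh_lV_n=0\ \text{ if }n\nmid l.
\end{equation}

For a monoid $G$, the groups $\F_S(G^s)$ form the cyclic object $\F_SG^\hush=\bigoplus_{d\in S}P_d\Z[G]^\hush$. The diagonal embeddings give maps $\Delta_l:\Z[G]^\hush\to P^l\Z[G]^\hush$. On the $d$-th summand, $\gh_n$ is $P^d(\Delta_l)\circ\tr$ if $n=dl$, and $0$ if $d\nmid n$. Thus $\gh_n:\F_SG^\hush\to P^n\Z[G]^\hush$ is a map of cyclic objects. By \eqref{ghost} and injectivity, $V_n$ and $F_n$ define maps of cyclic objects
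$$
\overline{V}_n:P_n\F_{S/n}G^\hush\to\F_SG^\hush,\qquad
\overline{F}_n:\F_SG^\hush\to P^n\F_{S/n}G^\hush
$$
with $\overline{F}_n\overline{V}_n=\tr$, and $\F_SG^\hush$ is a cyclic ring if $G$ is commutative. For the same reason, we have
\begin{equation}\label{rel}
\begin{gathered}
F_lF_n=F_{ln},\qquad V_lV_n=V_{ln},\qquad F_lV_n=V_nF_l\ \text{ if }(l,n)=1,\\
F_n(xy)=F_n(x)F_n(y),\qquad xV_n(y)=V_n(F_n(x)y),
\end{gathered}
\end{equation}
and all the operations commute with $R$.

\subsection{Polynomial Witt vectors.}

A {\em cover} of the $k$-module $A$ consists of a surjection $\wt{k}\to k$ from a polynomial ring over $\Z$ and a surjection $\wt{A}\to A$ from a free $\wt{k}$-module.

\begin{defn}
The group $\W_SA^\hush([s])$ is the quotient of $\F_S(A^s)$ by the image of the common kernel of the maps $\gh_n:\F_S(\wt{A}^s)\to\wt{A}^{\otimes_{\wt{k}}ns}$, $n\in S$.
\end{defn}

Any map of pairs $\langle k,A\rangle$ lifts to the covers, so this group is functorial and independent of the cover. Using the cover freely generated by the sets $k$ and $A$, we see that it commutes with filtered colimits of modules. For an algebra $A$, we can take for $\wt{A}$ a free $\wt{k}$-algebra, or a polynomial algebra if $A$ is commutative. Then the common kernel is a cyclic subobject, it is an ideal in the commutative case, and by \eqref{ghost} it is respected by $R$, $F_n$, $V_n$. Thus $\W_SA^\hush$ is a cyclic object that inherits all the structures above, including the maps $\gh_n:\W_SA^\hush\to P^nA^\hush$.

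\begin{lemma}\label{basis.le}
If the module $A$ has a basis $Y$, then there is an isomorphism
$$
\theta:\W_SA^\hush([s])\cong\bigoplus_w\W_{S/|w|}(k),
$$
where $w$ runs over the primitive cyclic words in $Y^s$, such that
\begin{equation}\label{theta}
\gh_n(x)=\sum_{|w|\text{ divides }n}\gh_{n/|w|}(\theta_wx)\cdot\gh_n(w).
\end{equation}
\end{lemma}

\begin{proof}
Let $x=x_1\dots x_d$ be a cyclic word in $A^s$. For a primitive cyclic word $v$ in the alphabet $Y^{sd}$, let $\lambda_v\in k$ be its coefficient in $(x_1\otimes\dots\otimes x_d)^{\otimes|v|}$. When read in the alphabet $Y^s$, the word $v$ becomes a power $w^l$ of a primitive word. Put $\theta_wx=\sum V_l[\lambda_v]$, the sum over all $v$ that give this $w$. Rotating $x$ only permutes the summands, so $\theta$ is defined on $\F_S(A^s)$, and it is natural in $k$. Expand $(x_1\otimes\dots\otimes x_d)^{\otimes n/d}$ and group the monomials according to their primitive periods $v$. The contribution of $v$ to $\gh_n(x)$ is $l\lambda_v^{n/(l|w|)}\gh_n(w)$, and this proves \eqref{theta}.

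Denote by $\lambda w^l$ the word $w^l$ with one entry multiplied by $\lambda$. Its image under $\theta$ is $V_l[\lambda]$ in the summand $w$, so $\theta$ is surjective. Now take a cover $\wt{k}\to k$, $\wt{A}=\bigoplus_Y\wt{k}$. Since $\wt{k}$ is torsion-free, \eqref{theta} shows that the kernel of $\theta$ on $\F_S(\wt{A}^s)$ is the common kernel of the ghost maps. The kernel of $\W_T(\wt{k})\to\W_T(k)$ is generated by the elements $V_l[\lambda]$ with $\lambda\mapsto0$. These are the images of the elements $\lambda w^l-0w^l$, which vanish in $\F_S(A^s)$. Hence the kernel of $\theta$ over $\wt{k}$ maps onto the kernel of $\theta$ over $k$.
\end{proof}

\begin{corr}\label{gr.corr}
Let $n$ be the largest element of $S$, and let $T=S\setminus\{n\}$. Then $\W_{\{1\}}A^\hush=A^\hush$, and we have an exact sequence
$$
0\to P_nA^\hush\xrightarrow{\overline{V}_n}\W_SA^\hush\xrightarrow{R}\W_TA^\hush\to0.
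$$
\end{corr}

\begin{proof}
Evaluate at $[s]$. By Lazard's theorem, we may assume that $A$ has a basis, and then the first claim is Lemma~\ref{basis.le}. The module $P_nA^\hush([s])$ is free on the words $w^l$ of length $n$, and $\theta\overline{V}_n$ is the sum of the maps $V_l:k\to\W_{S/|w|}(k)$. These are injective, and their images add up to the kernel of the restriction map.
\end{proof}

Let $k$ be a perfect field of characteristic $p$. If $\A$ is a flat $W(k)$-module that lifts $A$, then by definition \cite[Theorem 3.7]{hw}, Kaledin's group $W_rA^\hush([s])$ is the cokernel of the trace map of $\Z/p^r\Z$ on $\A^{\otimes_{W(k)}p^rs}$. His Teichm\"uller map $T$ is induced by the $p^r$-th tensor power of a lifting, and his Verschiebung $V$ by the transfer \cite{witt}.

\begin{lemma}\label{kal.le}
In this situation, $\W_SA^\hush\cong W_rA^\hush$ for $S=\{1,p,\dots,p^{r-1}\}$, compatibly with $R$, $F$, $V$ and products.
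\end{lemma}

\begin{proof}
Send a word $x$ of length $p^j$ to $V^jT(x)$, that is, to the class of $\gh_{p^r}$ of a lifting of $x$. This is a map of cyclic objects $\F_SA^\hush\to W_rA^\hush$. After a choice of basis, $W_rA^\hush([s])$ is the sum of the groups $W_{r-j}(k)\cdot\gh_{p^r}(w)$ over the primitive words $w$ with $|w|=p^j$. For any $t$, the ghost map $\gh_{p^t}:W_{t+1}(W(k))\to W(k)/p^t$ is the projection to $W_t(k)$ followed by the $t$-th power of the Frobenius automorphism. So by \eqref{theta}, our map is $\theta$ followed by an automorphism of each summand. On the generators $V^jT(x)$, the operations are given by the same formulas on both sides.
\end{proof}

\begin{defn}
The {\em Hochschild-Witt homology} of $A$ over $k$ is $\W_SHH_*(A/k)=HH_*(\W_SA^\hush)$.
\end{defn}

We usually drop $A/k$ from the notation. These groups carry the maps $B$, $R$, $V_n=\overline{V}_n\nu_n$ and $F_n=\phi_n\overline{F}_n$. The relations \eqref{rel} pass to homology, and \eqref{id.1}, \eqref{ghost} give
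\begin{equation}\label{rel.2}
F_nV_n=n,\quad F_nBV_n=B,\quad \phi_n\gh_n=RF_n,\quad \gh_{ln}V_n=\tau_n\gh_l,
\end{equation}
where $R=\gh_1$ is the restriction to $\{1\}$. Moreover, in the situation of \eqref{rho.q}, we have
\begin{equation}\label{rho.gh}
\rho(\gh_{pq}(x)\otimes y)=\gh_q(x)\otimes y,\qquad x\in\W_SA^\hush([s]),\ y\in M.
\end{equation}
Indeed, if $x$ is a word whose length divides $q$, the terms of $\gh_{pq}(x)$ are the $p$-th tensor powers of the terms of $\gh_q(x)$. For any other word, $\gh_q(x)=0$ and $\gh_{pq}(x)$ is a trace.

\section{Cartier isomorphism.}\label{car.sec}

In this section, $A$ is associative, $M$ is a $k$-module killed by a prime $p$, and $0\leq m\leq\infty$. We omit the index $p$ from $\phi$, $\nu$, $\tau$, $\psi$, $\chi$. The map $\tau$ factors through a map $\btau:H_*(M)\to HH_*(\Phi)$, and $\btau\phi=p=0$. By \eqref{id.1} and \eqref{id.2}, we have $\Im B\subset\Im\phi\subset\Ker B$ in $H_*(M)$, and for any $n$ divisible by $p$,
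\begin{equation}\label{psi.tau}
\psi_n(\tau_na+B\tau_nb)=(Ba,Bb).
\end{equation}

\begin{defn}\label{car.def}
The pair $\langle A,M\rangle$ has the {\em Cartier property below $m$} if there is a graded subgroup $L\subset Q^p_*(M)$ such that
\begin{enumerate}
\item[(a)] $\rho(L_i)=H_i(M^{(1)})$ for $i<m$;
\item[(b)] if $z\in L_i$, $i<m$, and $\phi z\in\Im B$, then $\rho z=0$;
\item[(c)] $\Ker B=\phi(L_i)+\Im B$ in $H_i(M)$ for $i<m-1$.
\end{enumerate}
\end{defn}

For $m=\infty$, this is a substitute for the statement that $\phi\rho^{-1}$ is an isomorphism between $H_*(M^{(1)})$ and $\Ker B/\Im B$.

\begin{lemma}\label{car.le}
Assume that $L$ satisfies {\rm(a)} and {\rm(b)}. Then {\rm(c)} is equivalent to
\begin{enumerate}
\item[{\rm(c$'$)}] $\psi$ is injective on $Q^p_i(M)$ for $i<m-1$.
\end{enumerate}
If these conditions hold, then
\begin{enumerate}
\item $\btau$ vanishes on $\Ker B\subset H_i(M)$ for $i<m-1$;
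\item $HH_i(\Phi)=\btau H_i(M)+B\btau H_{i-1}(M)$ for $i<m$;
\item condition {\rm(b)} holds for all $z\in Q^p_i(M)$, $i<m$;
\item $I:HH_i(\Phi)\to HC_i(\Phi)$ is surjective for $i<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H_i=H_i(M)$ and $Q_i=Q^p_i(M)$. Since $\btau\phi=0$ and $\Im B\subset\Im\phi$, (c) implies (i).

Assume either (c) or (c$'$). If (ii) holds in some degree $j<m$, then by (a),
\begin{equation}\label{Q.L}
Q_j=L_j+\Ker\rho,\qquad \Ker\rho=\tau H_j+B\tau H_{j-1}.
\end{equation}
Since $\phi$ maps this kernel into $\Im B$, (iii) holds in degree $j$. If $j<m-1$, then $\psi$ is also injective on $Q_j$. Under (c$'$), this is the assumption. Under (c), an element of $\Ker\psi$ has the form $\tau a+B\tau b$ by (iii) and \eqref{Q.L}, we have $Ba=Bb=0$ by \eqref{psi.tau}, and the element vanishes by (i).

We now prove (ii) by induction on $i<m$. As $\psi$ is injective on $Q_{i-2}$, Proposition~\ref{key.prop} shows that $\chi$ maps onto $HH_i(P_pA^\hush_M)$. So it suffices to show that the latter group maps onto $HH_i(\Phi)$, that is, that $\iota$ is injective on $H_{i-1}(M^{(1)})$. Write an element of the kernel as $\rho z$, $z\in Q_{i-1}$. Then $\nu\phi z=\iota\rho z=0$, so $(\phi z,0)=\psi z'$ for some $z'\in Q_{i-2}$. This means that $\phi z'=0$ and $\phi(z-Bz')=0$. By (iii) in degrees $i-2$ and $i-1$, we get $\rho z=B\rho z'=0$. This proves (ii), (iii), and the implication from (c) to (c$'$).

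Conversely, assume (c$'$), and let $a\in H_i$, $i<m-1$, satisfy $Ba=0$. Then $\psi\tau a=0$, so $\tau a=0$. Since $\rho$ is surjective in degree $i+1$, the map $HH_i(\Phi)\to Q_i$ is injective, and $\btau a=0$. Hence $\nu a=\iota\rho z=\nu\phi z$ for some $z\in Q_i$. By Proposition~\ref{key.prop}, $(a-\phi z,0)\in\Im\psi$. Thus $a\in\phi(Q_i)$, and (c) follows from \eqref{Q.L}.

Finally, (iv) in degree $i$ says that $\partial$ is injective on $HC_{i-2}(\Phi)$. By induction, (ii) and the equality $IB=0$, an element of this group is $I\btau a$ with $a\in H_{i-2}$. If $\partial I\btau a=B\btau a$ vanishes, then so does $Ba=\phi B\tau a$, and $\btau a=0$ by (i).
\end{proof}

\begin{prop}\label{car.prop}
Assume that the Cartier property below $m$ holds for $M$ and all its iterated twists $M^{(1)},M^{(2)},\dots$, and let $n=pq$ be a power of $p$. Then
\begin{enumerate}
\item for $i<m$, the kernel of $\rho:Q^n_i(M)\to Q^q_i(M^{(1)})$ is $\tau_nH_i(M)+B\tau_nH_{i-1}(M)$;
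\item for $i<m-1$, the map $\psi_n$ is injective on $Q^n_i(M)$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{rho.q}, the kernel in (i) is the image of $HH_i(P^q\Phi)$. By Lemma~\ref{ind.le} and Lemma~\ref{car.le}~(iv), this group is $\tau_qHH_i(\Phi)+B\tau_qHH_{i-1}(\Phi)$. Now apply Lemma~\ref{car.le}~(ii) and the identity $\tau_qB=qB\tau_q$.

For (ii), use induction on $n$, noting that $\psi_1$ is always injective. Let $\psi_nz=0$. For $y=z$ and for $y=Bz$, we have $\phi(\phi_qy)=0$, so that $\phi_q\rho y=\rho\phi_qy=0$ by Lemma~\ref{car.le}~(iii). Thus $\psi_q\rho z=0$, and $\rho z=0$ by induction. By (i), $z=\tau_na+B\tau_nb$, and by \eqref{psi.tau}, $Ba=Bb=0$. Since $\tau_n=\tau_q\tau$, Lemma~\ref{car.le}~(i) gives $z=0$.
\end{proof}

\section{Comparison I.}\label{comm.sec}

In this section, $A$ is commutative, and $\Omega^*=\Omega^*_{A/k}$.

\subsection{Recollection.}

A {\em Witt complex} for $A/k$ is a system of graded-commutative DG algebras $E_S$, with restriction maps $R$ of DG algebras, additive operators $F_n$, $V_n$ commuting with $R$, and ring maps $\W_S(A)\to E^0_S$ commuting with $R$, $F_n$, $V_n$. One requires that $d$ be $\W_S(k)$-linear, that $F_1=V_1=1$, that \eqref{rel} hold, and that
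$$
F_nV_n=n,\qquad F_ndV_n=d,\qquad F_nd[a]=[a]^{n-1}d[a],\quad a\in A.
$$
It follows that $dF_n=nF_nd$ and $V_nd=ndV_n$. By \cite[Section 4]{hebig} and \cite[Subsection 1.2]{chatz}, there is an initial Witt complex $\W_S\Omega^*$. It is generated as a DG algebra by $\W_S\Omega^0=\W_S(A)$, and $\W_{\{1\}}\Omega^*=\Omega^*$. For a $\Z_{(p)}$-algebra $k$ and $S=\{1,\dots,p^{r-1}\}$, it is the complex $W_r\Omega^*_{A/k}$ of \cite{LZ}.

The following argument is that of \cite[Lemma 3.2.4]{HM}.

\begin{lemma}\label{fil.le}
Let $n$ be the largest element of $S$. Then $R:\W_S\Omega^i\to\W_{S\setminus\{n\}}\Omega^i$ is surjective, with kernel $V_n\Omega^i+dV_n\Omega^{i-1}$.
\end{lemma}

\begin{proof}
For any $T\subset S$, let $J_{S,T}\subset\W_S\Omega^*$ be the sum of the images of $V_j$ and $dV_j$ over $j\in S\setminus T$. This is a DG ideal, and the quotient in degree $0$ is $\W_T(A)$. These ideals are respected by $R$, $V_l$ and $F_l$; to see this for $F_l$, cancel the common factor of $l$ and $j$, and note that $F_ldV_j=a\,dV_jF_l+b\,V_jF_ld$ if $al+bj=1$. Hence $T\mapsto\varprojlim_S\W_S\Omega^*/J_{S,T}$ is a Witt complex. We obtain a DG algebra map $\W_T\Omega^*\to\W_S\Omega^*/J_{S,T}$. It is inverse to the restriction map in degree $0$, and therefore in all degrees.
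\end{proof}

\subsection{The comparison map.}

\begin{lemma}
The groups $\W_SHH_*$ with the differential $B$ form a Witt complex for $A/k$.
\end{lemma}

\begin{proof}
Since $\W_SA^\hush$ is a commutative cyclic ring, $\W_SHH_*$ is graded-commutative and $B$ is a derivation \cite[Subsection 2.2]{hw}. We already have \eqref{rel} and \eqref{rel.2}.

Denote by $[a]\in\W_SHH_0$ the class of the one-letter word $a$. The class of a word $a_1\dots a_d$ is $V_d[a]$, where $a$ is the product of its letters. So the ring map $(\phi_n\gh_n)_{n\in S}:\W_SHH_0\to A^S$ has the same image as the ghost map of $\W_S(A)$. If $A$ is torsion-free, it is injective by induction on $S$: in the notation of Corollary~\ref{gr.corr}, the kernel of $R$ in degree $0$ is $V_nA$, and $\phi_n\gh_nV_n=n$. Thus for a cover by a polynomial algebra, $\W_SHH_0(\wt{A}/\wt{k})=\W_S(\wt{A})$, compatibly with $R$, $F_n$, $V_n$. The map from this ring to $\W_SHH_0(A/k)$ kills $V_d[a]$ if $a$ maps to $0\in A$, so it factors through $\W_S(A)$. The differential is $\W_S(k)$-linear because the cyclic object $\W_S\wt{k}^\hush$ is constant.

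It remains to compute $F_nB[a]$. Sending $x$ to $a$ and taking one-letter words gives a map of cyclic rings $t:\Z[x]^\hush\to\W_SA^\hush$, and on homology, $F_nt=t\phi_n\Delta_n$. We have $\phi_n\Delta_n(x)=x^n$, so $n\phi_n\Delta_n(Bx)=B(x^n)$ by \eqref{id.2}. Since $HH_1(\Z[x])$ is torsion-free, $\phi_n\Delta_n(Bx)=x^{n-1}Bx$.
\end{proof}

We thus obtain a map of Witt complexes
$$
\gamma_S:\W_S\Omega^*\to\W_SHH_*,
$$
and $\gamma_{\{1\}}$ is the Hochschild-Kostant-Rosenberg map. We write $\gh_n\omega$ for $\gh_n\gamma_S(\omega)$. For a $k$-module $M$, let
$$
N^n_*(M)\subset Q^n_*(M)
$$
be the subgroup generated by the classes $\gh_n\omega\otimes y$ with $\omega\in\W_S\Omega^*$, $y\in M$. It does not depend on $S\ni n$, and a surjection of modules induces a surjection on $N^n_*$.

If $pM=0$, we have the inverse Cartier map
$$
C^{-1}:\Omega^i\otimes M^{(1)}\to H^i(\Omega^*\otimes M),
$$
which sends $a_0\,da_1\cdots da_i\otimes y$ to the class of $a_0^p\,a_1^{p-1}da_1\cdots a_i^{p-1}da_i\otimes y$. For $\omega\in\W_{\{1,p\}}\Omega^i$,
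\begin{equation}\label{C.F}
C^{-1}(R\omega\otimes y)=[F_p\omega\otimes y].
\end{equation}
Indeed, this holds for $\omega=[a_0]d[a_1]\cdots d[a_i]$, and both sides vanish on the images of $V_p$ and $dV_p$.

Say that a map of graded groups is {\em $m$-connected} if it is bijective in degrees $<m$ and surjective in degree $m$. For $m=\infty$, this means bijective.

\begin{defn}\label{adm.def}
The algebra $A$ is {\em $m$-admissible} if
\begin{enumerate}
\item for any $k$-module $M$, the map $\Omega^*\otimes M\to H_*(M)$ is $m$-connected;
\item for any prime $p$ and any $k/p$-module $M$, the map $C^{-1}$ is bijective in degrees $<m-1$ and injective in degree $m-1$.
\end{enumerate}
It is {\em admissible} if this holds with $m=\infty$.
\end{defn}

By considering the algebras $k\oplus M$ and $k/p\oplus M$, one sees that it is equivalent to ask for the same properties, without coefficients, after every base change. If $k$ is a field, it suffices to take $M=k$.

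\subsection{Comparison.}

\begin{prop}\label{span.prop}
Let $A$ be $m$-admissible. Then for any $n\geq1$ and any $k$-module $M$,
\begin{enumerate}
\item $Q^n_i(M)=N^n_i(M)$ for $i<m$;
\item $\psi_n$ is injective on $Q^n_i(M)$ for $i<m-1$.
\end{enumerate}
\end{prop}

\begin{proof}
The case $n=1$ is clear. By \eqref{rel.2} and Definition~\ref{adm.def}~(i), we have
\begin{equation}\label{N.tau}
\tau_nH_i(M)+B\tau_nH_{i-1}(M)\subset N^n_i(M),\qquad i<m.
\end{equation}

First let $n$ be a power of $p$, and let $pM=0$. In degrees $<m$, we identify $H_*(M)$ with $\Omega^*\otimes M$ and $B$ with $d$. By \eqref{rel.2}, \eqref{rho.gh} and \eqref{C.F}, we have $C^{-1}\rho z=[\phi_pz]$ for $z\in N^p_i(M)$, $i<m$. Hence $L=N^p_*(M)$ satisfies the conditions of Definition~\ref{car.def}, and the same holds for the twists of $M$. Now (ii) is Proposition~\ref{car.prop}~(ii). By \eqref{rho.gh}, $\rho$ maps $N^n_i(M)$ onto $N^{n/p}_i(M^{(1)})$, so (i) follows by induction from Proposition~\ref{car.prop}~(i) and \eqref{N.tau}.

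Next let $n$ be a power of $p$, and let $M$ be arbitrary. Both claims pass to filtered colimits. They also pass to extensions $0\to M_1\to M\to M_2\to0$. For (i), this is because $N^n_i(M)$ maps onto $N^n_i(M_2)$. For (ii), it is because $H_j(M_1)\to H_j(M)$ is injective for $j<m$, the map $H_{j+1}(M)\to H_{j+1}(M_2)$ being surjective. So the claims hold for $p$-power torsion modules, and we may assume that $M$ has no $p$-torsion. Then we have an exact sequence
$$
Q^n_{i+1}(M)\to Q^n_{i+1}(M/p)\to Q^n_i(M)\xrightarrow{p}Q^n_i(M)\to Q^n_i(M/p).
$$
For $i<m$, claim (i) for $M/p$ gives $Q^n_i(M)=N^n_i(M)+pQ^n_i(M)$, and by iteration, $Q^n_i(M)=N^n_i(M)+nQ^n_i(M)$. Since $n=\tau_n\phi_n$, (i) follows from \eqref{N.tau}. For $i<m-1$, the first map in the sequence is surjective, so $Q^n_i(M)$ has no $p$-torsion. As $\Ker\phi_n$ is killed by $n$, this proves (ii).

In general, choose a prime $p\mid n$ and write $n=lq$, with $q$ a power of $p$ and $l$ prime to $p$. By \eqref{rel.2}, $\tau_l$ maps $N^q_*(M)$ into $N^n_*(M)$. So for $i<m$,
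$$
lQ^n_i(M)=\tau_l\phi_lQ^n_i(M)\subset\tau_lN^q_i(M)\subset N^n_i(M).
$$
If $z$ has degree $<m-1$ and $\psi_nz=0$, then $\psi_q\phi_lz=(l\phi_nBz,\phi_nz)=0$, so $lz=\tau_l\phi_lz=0$. As $p$ varies, the integers $l$ generate the unit ideal, and both claims follow.
\end{proof}

\begin{theorem}\label{main.thm}
Let $k$ be any commutative ring, and let $A$ be a flat commutative $k$-algebra that is $m$-admissible, $0\leq m\leq\infty$. Then for every truncation set $S$, the map
$$
\gamma_S:\W_S\Omega^i_{A/k}\to\W_SHH_i(A/k)
$$
is bijective for $i<m$ and surjective for $i=m$. It is multiplicative, commutes with $R$, $F_n$, $V_n$, and takes $d$ to $B$.
\end{theorem}

\begin{proof}
The last sentence holds by construction. For the first, use induction on the size of $S$, the case $S=\{1\}$ being part of the assumption. Let $n$ be the largest element of $S$, and let $T=S\setminus\{n\}$. Corollary~\ref{gr.corr} gives an exact sequence
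$$
\W_SHH_{i+1}\to\W_THH_{i+1}\to HH_i(P_nA^\hush)\xrightarrow{\overline{V}_n}\W_SHH_i\to\W_THH_i,
$$
and $\overline{V}_n\chi_n(a,b)=V_na-BV_nb$. For $i\leq m$, the map $\chi_n$ is surjective by Proposition~\ref{key.prop} and Proposition~\ref{span.prop}~(ii). So the image of $\gamma_S$ contains the image of $\overline{V}_n$, and $\gamma_S$ is surjective in degree $i$ because $\gamma_T$ is.

Now let $i<m$. Since $\gamma_T$ is surjective in degree $i+1$, so is the first map in the sequence, and $\overline{V}_n$ is injective. By induction and Lemma~\ref{fil.le}, an element of $\Ker\gamma_S$ of degree $i$ has the form $V_na-dV_nb$. Then $\chi_n(a,b)=0$, so $(a,b)=\psi_nz$ for some $z\in Q^n_{i-1}(k)$. By Proposition~\ref{span.prop}~(i), $z=\sum\gh_n\omega_j\otimes\lambda_j$ with $\omega_j\in\W_S\Omega^{i-1}$, $\lambda_j\in k$. Thus $a=\sum\lambda_jF_nd\omega_j$ and $b=\sum\lambda_jF_n\omega_j$, and
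$$
V_na-dV_nb=\sum\bigl(V_n(\lambda_j)\,d\omega_j-d(V_n(\lambda_j)\,\omega_j)\bigr)=0,
$$
since $d$ is $\W_S(k)$-linear.
\end{proof}

For an infinite set $S$ closed under divisors, define $\W_SA^\hush$ and $\W_S\Omega^*$ as limits over the finite truncation sets in $S$. Then $\gamma_S$ is still bijective in degrees $<m$. Indeed, the restriction maps are surjective on the cyclic objects and on their homology in degrees $\leq m$, so there is no $\varprojlim^1$ term.

\subsection{The converse.}

\begin{theorem}\label{conv.thm}
Let $A$ be a commutative algebra over a field $k$ of characteristic $p$, and let $3\leq m\leq\infty$. If $\gamma_{\{1\}}$ and $\gamma_{\{1,p\}}$ are $m$-connected, then $A$ is $(m-3)$-admissible.
\end{theorem}

\begin{proof}
Omit the index $p$, and write $Q_i=Q^p_i(k)$, $W_2=\W_{\{1,p\}}$, $W_3=\W_{\{1,p,p^2\}}$. The map $R:W_2HH_i\to HH_i(A)$ is surjective for $i\leq m$. Therefore for $i<m$, its kernel is $HH_i(P_pA^\hush)$, and by Lemma~\ref{fil.le}, $\chi$ is surjective in degree $i$. By Proposition~\ref{key.prop}, $\psi$ is injective on $Q_i$ for $i<m-2$. Also, if $Va=dVb$ in $W_2\Omega^i$ with $i<m$, then $(a,b)\in\Im\psi$.

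We claim that $C^{-1}$ is injective in each degree $i<m-3$. Write an element of its kernel as $x=\sum R\omega_j\otimes\lambda_j$, where $\omega_j\in W_3\Omega^i$ and $R$ is the restriction to $\Omega^i$. In $W_2\Omega^*$, put
$$
\xi=\sum[\lambda_j]F\omega_j,\qquad \xi'=\sum[\lambda_j]Fd\omega_j,
$$
so that $d\xi=p\xi'$ and $d\xi'=0$. By \eqref{C.F}, the form $R\xi$ is exact. Let us show that $R\xi'$ is exact too.

By Lemma~\ref{fil.le}, $\xi=d\zeta+Vb$ for some $\zeta$ and $b$. Since $p=V(1)$ in $W_2(k)$, we get $VF\xi'=d\xi=dVb$. Hence $F\xi'=\phi Bz$ for some $z\in Q_i$. The element $\gh_p\xi'-Bz\in Q_{i+1}$ is killed by $\phi$ and by $B$, hence by $\psi$, so it is zero. Applying $\rho$, we see that $R\xi'\otimes1=B\rho z$ is exact in $\Omega^*\otimes k^{(1)}$. Since $k^{(1)}$ is faithfully flat over $k$, the form $R\xi'$ is exact.

Write $R\xi'=da_1$ and $R\xi=db_1$, and put $y=\sum\gh_p\omega_j\otimes\lambda_j\in Q_i$. Then $\psi y=(R\xi',R\xi)=\psi(\tau a_1+B\tau b_1)$ by \eqref{psi.tau}. Hence $y=\tau a_1+B\tau b_1$, and $x=\rho y=0$. This proves the claim.

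So $L=N^p_*(k)$ satisfies (a), (b) and (c$'$) of Section~\ref{car.sec}, with $m-3$ in place of $m$. By Lemma~\ref{car.le}, it satisfies (c), which says that $C^{-1}$ is surjective in degrees $<m-4$.
\end{proof}

\begin{theorem}\label{crit.thm}
Let $A$ be a flat commutative algebra over a Noetherian ring $k$. The following are equivalent.
\begin{enumerate}
\item The algebra $A$ is admissible.
\item For any commutative $k$-algebra $k_1$ and any $S$, the map $\gamma_S$ for $A\otimes k_1$ over $k_1$ is an isomorphism.
\item This holds for $S=\{1\}$ and any $k_1$, and for $S=\{1,p\}$ whenever $k_1$ is a residue field of $k$ of characteristic $p>0$.
\end{enumerate}
If $k$ is a field, one can restrict to $k_1=k$ in {\rm(ii)} and {\rm(iii)}.
\end{theorem}

\begin{proof}
Admissibility is stable under base change, so (i) implies (ii) by Theorem~\ref{main.thm}, and (ii) contains (iii). Assume (iii). Taking $k_1=k\oplus M$, we get $\Omega^*\otimes M=H_*(M)$ for all $M$. The long exact homology sequence then shows that all the $\Omega^i$ are flat over $k$.

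Call a $k/p$-module {\em good} if $C^{-1}$ is bijective for it. Filtered colimits of good modules are good, and the residue fields $\kappa(\pp)$, $\pp\ni p$, are good by Theorem~\ref{conv.thm}. If $0\to M_1\to M\to M_2\to0$ is exact and $M_2$ is good, then $H^*(\Omega^*\otimes M)$ maps onto $H^*(\Omega^*\otimes M_2)$. So the connecting maps vanish, and $M_1$ is good if and only if $M$ is. It therefore suffices to show that $k/\pp$ is good for all primes $\pp\ni p$. Suppose that $\pp$ is a maximal counterexample. Finitely generated submodules of $\kappa(\pp)/(k/\pp)$ are filtered by quotients of $k$ by larger primes, so this module is good. Hence $k/\pp$ is good, a contradiction.

Over a field, (i) follows from the case $k_1=k$ directly, by Theorem~\ref{conv.thm} in characteristic $p$ and by definition in characteristic $0$.
\end{proof}

\subsection{Examples.}

Let $\mathbb{L}$ be the cotangent complex of $A$ over $k$. Quillen's spectral sequence \cite{Q} converges from the homology of the derived exterior powers $\wedge^i\mathbb{L}\otimes M$ to $H_*(M)$, and its edge map is $\Omega^*\otimes M\to H_*(M)$. So condition (i) of Definition~\ref{adm.def} holds if these complexes have no higher homology for $i\leq m$. In particular, it holds if $\mathbb{L}$ is a flat $A$-module. Together with the classical Cartier isomorphism, this shows that smooth algebras over any ring are admissible.

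\begin{corr}\label{lci.corr}
Let $k$ be Noetherian, and let $A$ be a flat finitely generated commutative $k$-algebra whose fibers are local complete intersections. Assume that the non-smooth locus $Z$ has codimension at least $c$ in every fiber. Then $\gamma_S$ is $c$-connected for all $S$.
\end{corr}

\begin{proof}
We check that $A$ is $c$-admissible. Say that a complex of $A$-modules has depth $\geq t$ if its local cohomology with supports in $Z$ vanishes in degrees $<t$. The fibers are Cohen-Macaulay, so by the depth formula for flat maps, $A\otimes M$ has depth $\geq c$ for finitely generated $M$, hence for all $M$. The complex $\wedge^i\mathbb{L}$ is represented by projective modules in homological degrees $0,\dots,i$. Thus $\wedge^i\mathbb{L}\otimes M$ has depth $\geq c-i$. Its higher homology is supported on $Z$, so the highest non-zero such group would give local cohomology in a negative degree. It follows that for $i\leq c$, the complex is just $\Omega^i\otimes M$. This gives Definition~\ref{adm.def}~(i), and shows that $\Omega^i\otimes M$ has depth $\geq c-i$.

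Let $pM=0$, and let $a\in A$ act on $\Omega^*\otimes M$ by $a^p$. This does not change depth, and it makes $d$ and $C^{-1}$ linear. The map $C^{-1}$ is bijective outside $Z$. For $i<c$, its source has depth $\geq1$, so it is injective. Let $D^i\subset\Omega^i\otimes M$ be the module of exact forms, and let $G^i\supset D^i$ be the preimage of $\Im C^{-1}$. Assume by induction that $D^i$ has depth $\geq c-i$, where $i<c-1$. Then so does $G^i$, an extension of $\Omega^i\otimes M^{(1)}$ by $D^i$. Hence $(\Omega^i\otimes M)/G^i$ has depth $\geq c-i-1\geq1$. The closed forms give a submodule of this quotient supported on $Z$, which must vanish. Thus $C^{-1}$ is surjective in degree $i$, and $D^{i+1}\cong(\Omega^i\otimes M)/G^i$ has depth $\geq c-i-1$.
\end{proof}

\begin{exa}
Let $O$ be a perfectoid valuation ring in which $p\neq0$, let $O'$ be a valuation ring extension of $O$, and put $k=O/p^s$, $A=O'/p^s$. By \cite{bouis}, $O'/p$ has a flat cotangent complex and a bijective inverse Cartier map over $O/p$. Since $p$ is nilpotent, $\mathbb{L}$ is flat. A quotient of $O/p$ by a finitely generated ideal embeds into $O/p$, so over this ring, an injection of flat modules has a flat cokernel. By induction on the degree, the cycles and the boundaries of $\Omega^*/p$ are flat, and $C^{-1}$ is bijective with any coefficients. Thus $A$ is admissible.
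\end{exa}

\begin{exa}
Let $k=\Fp$ and $A=k[x,y^{1/p^\infty}]/(xy^{1/p^\infty})$, and let $J$ be the ideal generated by the roots of $y$. It is a flat idempotent ideal of $k\oplus J$, hence is $H$-unital, and excision \cite{wod} gives $HH_*(A)=\Omega^*_{k[x]}\oplus J=\Omega^*$. The map $C^{-1}$ is bijective on both summands, so $A$ is admissible. It is not Cartier smooth in the sense of \cite{KM}, because $\Omega^1\cong A/J$ is not flat.
\end{exa}

\begin{exa}
Gabber's non-reduced $\Fp$-algebra with $\mathbb{L}=0$ \cite{bhatt} has a bijective map $\gamma_{\{1\}}$. Here $C^{-1}$ is not injective in degree $0$, so by Theorem~\ref{conv.thm}, $\gamma_{\{1,p\}}$ is not bijective.
\end{exa}

\section{Comparison II.}\label{nc.sec}

We now return to associative algebras. Let $k$ be a perfect field of characteristic $p$, let $\A$ be a flat associative unital $W(k)$-algebra, and put $A=\A/p$. Form $\A^\hush$ over $W(k)$, and let $\HA=HH_*(\A^\hush)$. For $q=p^r$, the description of $W_r$ recalled before Lemma~\ref{kal.le} gives an exact sequence
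\begin{equation}\label{lift}
0\to P_q\A^\hush\xrightarrow{\tr}P^q\A^\hush\to W_rA^\hush\to0.
\end{equation}
Here $\tr$ is injective because $e\circ\tr=q$ and $P_q\A^\hush$ is torsion-free. We thus have maps
$$
W_rHH_*(A)\xleftarrow{\ \alpha_r\ }HH_*(P^q\A^\hush)\xrightarrow{\ \beta_r\ }H_*(\HA/q,B),
$$
where $\alpha_r$ comes from \eqref{lift}, and $\beta_r$ is induced by $\phi_q$, in view of \eqref{id.2}.

\begin{theorem}\label{nc.thm}
Assume that $\HA$ has no $p$-torsion. The following are equivalent.
\begin{enumerate}
\item The pair $\langle A,k\rangle$ has the Cartier property, with $m=\infty$.
\item The maps $\alpha_1$ and $\beta_1$ are surjective and have the same kernel.
\item The same holds for $\alpha_r$ and $\beta_r$ for all $r\geq1$.
\end{enumerate}
When these conditions hold, we have natural isomorphisms
$$
W_rHH_*(A)\cong H_*(\HA/p^r,B)
$$
that take the Connes-Tsygan differential to the Bockstein map $p^{-r}B$.
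\end{theorem}

\begin{proof}
We have $\HA/p=HH_*(A)$. Clearly (iii) implies (ii). The maps $\alpha_1$ and $\beta_1$ are the reduction map $HH_*(P^p\A^\hush)\to Q^p_*(k)$ followed by $\rho$ and by the class of $\phi_p$. So if (ii) holds, the image $L$ of the reduction map satisfies Definition~\ref{car.def}.

Assume (i), and put $U=HH_*(P^q\A^\hush)$. Since $k^{(1)}\cong k$, Proposition~\ref{car.prop} applies. As $U/p$ embeds into $Q^q_*(k)$, the map $\psi_q:U\to\HA\oplus\HA$ is injective modulo $p$. Its target is torsion-free. It follows that its kernel is $p$-divisible and its cokernel has no $p$-torsion. The kernel is also killed by $q=\tau_q\phi_q$, so it is zero. By \eqref{id.2}, the image lies in
$$
\Gamma=\{(a,b)\in\HA\oplus\HA\mid qa=Bb\},
$$
and for $(a,b)\in\Gamma$, we have $\psi_q\tau_qb=q(a,b)$. Hence the image is $\Gamma$, and $\phi_q$ identifies $U$ with $\{b\in\HA\mid Bb\in q\HA\}$.

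By Proposition~\ref{key.prop}, $\chi_q$ now identifies $HH_*(P_q\A^\hush)$ with $(\HA\oplus\HA)/\Gamma$. By \eqref{id.1}, $\phi_q\tr\chi_q(a,b)=qa-Bb$. Thus $\tr$ is injective on homology, and its image corresponds to $q\HA+B\HA$. The long exact sequence of \eqref{lift} gives
$$
W_rHH_*(A)\cong\{b\in\HA\mid Bb\in q\HA\}/(q\HA+B\HA),
$$
which is (iii). The last claim follows from $B\phi_q=q\phi_qB$.
\end{proof}

\begin{exa}
Smooth commutative algebras have the Cartier property, by the proof of Proposition~\ref{span.prop}. So do free associative algebras: the reduced Hochschild homology of such an algebra is the direct sum of copies of that of $k[t]$, embedded by $t\mapsto w$ for the primitive cyclic words $w$, and one takes for $L$ the sum of the images. The property is also stable under tensor products. Indeed, by \eqref{Q.L} and Lemma~\ref{car.le}, any linear complement to $\Ker\rho$ can serve as $L$; the maps $\rho$ and $\phi_p$ are multiplicative; and the K\"unneth formula shows that the product of two such complements satisfies Definition~\ref{car.def}. Thus Theorem~\ref{nc.thm} computes the Hochschild-Witt homology of any finite tensor product of smooth commutative algebras and free algebras, the two classes treated separately in \cite{hw}.
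\end{exa}

\end{document}
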